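\documentclass[a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\newcommand{\step}[1]{\medskip\par\noindent{\itshape #1.} }
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
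\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Random Walks in Arithmetic Random Environments]{Analysis of Random Walks
  in Arithmetic Random Environments: Periodic Fluctuations and Absence of Limit
  Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The hitting times of a transient random walk in an i.i.d.\ random environment
  on $\Z$ are analysed in the arithmetic case, which is excluded from the limit
  theorem of Kesten, Kozlov and Spitzer. Their distribution is governed by a
  periodic fluctuation whose Fourier coefficients are, up to explicit factors,
  squares of residues of a Mellin transform. A Pad\'e-type construction shows
  that infinitely many of these residues are non-zero, whatever the
  environment. Hence, in the whole stable range $0<\kappa<2$, a limit law
  exists if and only if the environment is non-arithmetic.

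  Two consequences are worked out: a converse to the Kesten--Goldie theorem
  for perpetuities with finitely many positive payments, and the
  non-convergence of the position of the walk.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the time which a one-dimensional random walk in a random
environment needs to reach a distant site. Kesten, Kozlov and
Spitzer~\cite{KKS} proved in 1975 that this time has a stable limit law,
provided that the environment is non-arithmetic. For some solvable arithmetic
environments, a periodic fluctuation is known to destroy the limit. To our
knowledge, it has remained open whether this always happens, that is, whether
their hypothesis is necessary. Our aim is to determine the fluctuation and its
Fourier coefficients for every arithmetic environment, and to prove that it is
never constant.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:main} contains
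the main result. Section~\ref{sec:heuristic} explains informally where the
formul\ae{} come from, and Section~\ref{sec:previous} discusses earlier work.
Two applications follow. The one in Section~\ref{sec:perpetuities} concerns a
general class of random difference equations; the one in
Section~\ref{sec:position} returns to the walk and treats its position.

The appendix contains the theorems behind the main result and all remaining
proofs.

\subsection{Random Walks in Random Environments}\label{sec:model}
Let $(\omega_x)_{x\in\Z}$ be independent and identically distributed with
values in $(0,1)$. Given these, the walk $(X_n)_{n\ge0}$ starts at $0$ and
moves from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise.
All probabilities below are averaged over the environment. We set
\begin{equation*}
  T_n\coloneqq\min\{k\ge 0\colon X_k=n\},\qquad
  A\coloneqq\frac{1-\omega_0}{\omega_0},
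\end{equation*}
and assume, as in \cite{KKS}, that
\begin{equation}\label{eq:assumption}
  \P(A=1)<1,\qquad \E A^\kappa=1,\qquad \E A^\kappa\log^+A<\infty
\end{equation}
for some $0<\kappa<2$. By strict convexity, $\E A^\alpha<1$ for
$0<\alpha<\kappa$, and $\mu\coloneqq\E A^\kappa\log A$ is positive. In
particular $\E\log A<0$, so $X_n\to\infty$ almost surely~\cite{Solomon}.

We call $A$, and also the environment, \emph{arithmetic} if
$A\in\{q^j\colon j\in\Z\}$ almost surely for some real $q>1$. The letter $q$
then denotes the largest such number. The theorem of Kesten, Kozlov and Spitzer
states that if \eqref{eq:assumption} holds and $A$ is not arithmetic, then
$(T_n-b_n)/n^{1/\kappa}$ converges to a stable law of index $\kappa$ for
suitable constants~$b_n$.

\begin{example}\label{example:two-values}
  Let $\omega_0=1/5$ with probability $1/3$ and $\omega_0=4/5$ otherwise. Then
  $A$ takes the values $4$ and $1/4$, and
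  \begin{equation*}
    1-\E A^s=-\tfrac13\,4^{-s}(4^s-1)(4^s-2).
  \end{equation*}
  This environment is arithmetic with $q=4$, $\kappa=1/2$ and
  $\mu=\frac13\log4$.
\end{example}

With independent copies $A_1$, $A_2$, \ldots{} of $A$, we define
\begin{equation}\label{eq:R}
  R\coloneqq 1+A_1+A_1A_2+A_1A_2A_3+\dotsb.
\end{equation}

\begin{remark}\label{remark:digits}
  In the arithmetic case we have $R=\sum_{j\in\Z}d_jq^j$, where $d_j$ counts
  the visits of the random walk $\log_q(A_1\dotsm A_n)$ to $j$. So $R$ is a
  $q$-ary expansion with random digits. These digits are dependent and
  unbounded, and $q$ need not be an integer.
\end{remark}

\subsection{Main Result}\label{sec:main}
Let $A$ be arithmetic and set
\begin{equation*}
  s_\ell\coloneqq\kappa-\frac{2\ell\pi i}{\log q}\quad(\ell\in\Z),\qquad
  \calR(s)\coloneqq\E R^s,\qquad
  \calG(s)\coloneqq\E\bigl(R^s-(R-1)^s\bigr).
\end{equation*}
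The function $\calG$ is analytic for $0<\Re s<\kappa+1$, and for
$0<\Re s<\kappa$ we have the functional equation
\begin{equation}\label{eq:functional}
  (1-\E A^s)\,\calR(s)=\calG(s).
\end{equation}
The first factor vanishes at each $s_\ell$. Thus $-\calG(s_\ell)/\mu$ is the
residue of $\calR$ at $s_\ell$. (If $A$ has no moments beyond $\kappa$, the
residue is to be read as a limit from the left.)

\begin{theorem}\label{theorem:main}
  Let the environment be arithmetic and satisfy \eqref{eq:assumption} with
  $0<\kappa<2$. Then
  \begin{equation}\label{eq:Phi}
    \Phi(u)\coloneqq\sum_{\ell\in\Z}\varphi_\ell\exp(2\ell\pi iu),\qquad
    \varphi_\ell\coloneqq\frac{\Gamma(s_\ell)\,\calG(s_\ell)^2}{\mu},
  \end{equation}
  is a positive, real analytic, $1$-periodic function. For each $u\in\R$ there
  is a L\'evy measure $\Lambda_u$ on $(0,\infty)$ with
  $\Lambda_u(x,\infty)=x^{-\kappa}\Phi(u+\log_qx)$.

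  There are constants $b_n$ with the following property. If $n\to\infty$ in
  such a way that $\frac1\kappa\log_qn\to u$ modulo $1$, then
  $(T_n-b_n)/(2n^{1/\kappa})$ converges to the law $\calL_u$ with
  characteristic function
  \begin{equation*}
    t\mapsto\exp\int_0^\infty
    \bigl(e^{itx}-1-itx\mathbf{1}_{x\le1}\bigr)\,\Lambda_u(\dd x).
  \end{equation*}

  Infinitely many of the $\varphi_\ell$ are non-zero. There are no constants
  $a_n>0$ and $b_n'$ for which $(T_n-b_n')/a_n$ converges to a non-degenerate
  law.
\end{theorem}

The proof is completed in Appendix~\ref{sec:proof-main}. No ellipticity or
further moment condition is used. Combining the theorem with \cite{KKS} gives
the following.

\begin{corollary}\label{corollary:iff}
  Assume \eqref{eq:assumption} with $0<\kappa<2$. Then $T_n$ has a
  non-degenerate limit law under some affine normalisation if and only if the
  environment is not arithmetic.
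\end{corollary}

\begin{example}[Example~\ref{example:two-values}, continued]
  Here $R\ge4/3$, so we may expand $(R-1)^s$ by the binomial series, and
  \eqref{eq:functional} becomes
  \begin{equation*}
    \tfrac13\,4^{-s}(4^s-1)(4^s-2)\,\calR(s)
    =\sum_{k\ge1}(-1)^k\binom sk\calR(s-k).
  \end{equation*}
  This continues $\calR$ meromorphically to $\Re s<3/2$. By
  Theorem~\ref{theorem:main}, infinitely many of the points
  $\frac12+\ell\pi i/\log2$ are poles. The variables $(T_n-b_n)/n^2$ converge
  in law along $n=\floor{2^{k+u}}$ for each fixed $u$, but not along the full
  sequence.
\end{example}

\subsection{Heuristic Approach: Mellin Inversion}\label{sec:heuristic}
Nothing in this section is used in the proofs. Formally,
\begin{equation*}
  \P(R>x)=\frac1{2\pi i}\int_{\kappa/2-i\infty}^{\kappa/2+i\infty}
  \calR(s)x^{-s}\,\frac{\dd s}{s}
  \approx\sum_{\ell\in\Z}\frac{\calG(s_\ell)}{\mu s_\ell}\,x^{-s_\ell},
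\end{equation*}
if the contour is moved across the line $\Re s=\kappa$. The walk loses its time
in deep valleys of the environment. The time needed to cross one of them is
roughly an exponential variable, multiplied by one sum of type \eqref{eq:R}
from the bottom of the valley and another one from the top of the barrier. This
suggests one factor $\Gamma$ and two factors $\calG$ in \eqref{eq:Phi}.

Such a computation does not tell whether any $\calG(s_\ell)$ with $\ell\ne0$
differs from zero. For $q$ close to $1$, the digits in
Remark~\ref{remark:digits} overlap heavily, and they might smooth the
fluctuation away. We exclude this without evaluating a single residue. There is
only one digit per scale, so the laws of the variables $q^jR$ are built from
few ingredients. A dimension count then produces a compactly supported function
whose convolutions with all these laws vanish on a common interval to the right
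of its support. This is incompatible with a pure power tail.

\subsection{Relation to Previous Work}\label{sec:previous}
Solomon~\cite{Solomon} treated environments in which $A$ is either zero or one
fixed number, and found convergence along subsequences only. Oscillating
amplitudes in a related model with one-way sites were computed by Bernasconi
and Schneider~\cite{BS}. More recently, Gantert and Klenke~\cite{GK} determined
the oscillating tail of an excursion into a trap of geometric length. In all
these cases a trap is described by a single integer. For biased walks on
Galton--Watson trees, Ben Arous, Fribergh, Gantert and Hammond~\cite{BFGH}
proved non-convergence for large bias; see also the survey~\cite{BF}. For
non-arithmetic environments with $\kappa<1$, the constant in the stable law was
identified by Enriquez, Sabot and Zindy~\cite{ESZ}. Their formula corresponds
to the term $\ell=0$ of \eqref{eq:Phi}.

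The tail of $R$ is given by the theorem of Kesten~\cite{Kesten} and
Goldie~\cite{Goldie} in the non-arithmetic case. In the arithmetic case, the
existence of a periodic factor is due to Grincevi\v{c}ius~\cite{Grincevicius};
see Kevei~\cite{Kevei} for a general treatment and for examples. These theorems
allow the factor to be constant. We include a short proof, along Goldie's
lines, of the version which we need. The Mellin transform of $R$ was studied by
de~Calan, Luck, Nieuwenhuizen and Petritis~\cite{CLNP}.

Our way of computing the fluctuation is taken from the analysis of regular
sequences by Heuberger, Krenn and Prodinger~\cite{HKP}, which extends the
pseudo-Tauberian argument of \cite{FGKPT}. One first derives the periodic shape
from a recursion. Only afterwards does one identify the Fourier coefficients
with residues given by a functional equation, so that the contour shift of
Section~\ref{sec:heuristic} never has to be justified. Our factor $1-\E A^s$
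takes the place of their matrix $I-q^{-s}C$. The branching process and its
regeneration cycles come from~\cite{KKS}.

The main new ingredient is Theorem~\ref{theorem:gap}, which leads to the
non-vanishing of the residues. Its dimension count imitates the construction of
auxiliary functions in transcendence theory (see, for instance,
\cite{Nishioka}). The way in which it is applied is a form of the anti-locality
of fractional derivatives, cf.~\cite{SG}.

\section{Perpetuities}\label{sec:perpetuities}
Let $(A_n,B_n)_{n\ge1}$ be independent copies of a pair $(A,B)$ of positive
random variables; $A$ and $B$ may depend on each other. The \emph{perpetuity}
\begin{equation}\label{eq:perpetuity}
  R\coloneqq B_1+A_1B_2+A_1A_2B_3+\dotsb
\end{equation}
reduces to \eqref{eq:R} for $B=1$.

\begin{corollary}\label{corollary:perpetuity}
  Let $A$ satisfy \eqref{eq:assumption} for some $\kappa>0$, and let $B$ take
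  finitely many values. Then $x\mapsto\P(R>x)$ is regularly varying at infinity
  if and only if $A$ is not arithmetic.
\end{corollary}

\begin{proof}
  If $A$ is not arithmetic, then $\P(R>x)\sim Cx^{-\kappa}$ with $C>0$ by
  \cite{Kesten} and \cite[Theorem~4.1]{Goldie}.

  Let $A$ be arithmetic. By Theorems~\ref{theorem:fluctuation}
  and~\ref{theorem:Fourier}, there is a measure $\nu_R\ne0$ on $(0,\infty)$
  such that $q^{n\kappa}\P(R>xq^n)\to\nu_R(x,\infty)$ whenever $x$ is not an
  atom. Regular variation would make $\nu_R(x,\infty)$ a multiple of a power of
  $x$, and \eqref{eq:scaling} would force the exponent to be $-\kappa$. Then
  $\widehat\nu_R(\ell)=0$ for all $\ell\neq0$, contrary to
  Theorem~\ref{theorem:non-vanishing}.
\end{proof}

\section{Position of the Walk}\label{sec:position}
For $\kappa>1$, the walk has speed $v\coloneqq(1-\E A)/(1+\E A)$. The following
normalisations are those of \cite{KKS}.

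\begin{corollary}\label{corollary:position}
  Under the assumptions of Theorem~\ref{theorem:main}, the sequence
  $X_n/n^\kappa$ does not converge in law if $\kappa<1$, and
  $(X_n-vn)/n^{1/\kappa}$ does not converge in law if $\kappa>1$.
\end{corollary}

\begin{proof}
  \step{Hitting Times}
  Set $c=0$ for $\kappa<1$ and $c=1/v$ for $\kappa>1$. By
  \eqref{eq:centring-size} and Theorem~\ref{theorem:main}, the sequence
  $(T_m-cm)/m^{1/\kappa}$ is tight, its limit points are non-degenerate, and
  it does not converge.

  \step{Inversion}
  Set $\varepsilon_k\coloneqq\P(\inf_jX_j<-k)$, which tends to zero. The Markov
  property at $T_m$ and the shift invariance of the environment give
  \begin{equation}\label{eq:inversion}
    \P(X_n\ge m)\le\P(T_m\le n)\le\P(X_n\ge m-k)+\varepsilon_k.
  \end{equation}
  Take $n=\floor{cm+ym^{1/\kappa}}$, with $y>0$ if $\kappa<1$. As $m\to\infty$,
  we have $m/n^\kappa\to y^{-\kappa}$ for $\kappa<1$, and
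  $(m-vn)/n^{1/\kappa}\to-v^{1+1/\kappa}y$ for $\kappa>1$. If the normalised
  position converged in law, then \eqref{eq:inversion} would show that
  $\P(T_m\le cm+ym^{1/\kappa})$ converges for all but countably many $y$. This
  contradicts the first step.
\end{proof}

\appendix

\section{Results}\label{sec:results}

\subsection{Problem Statement}
From now on, $A$ is arithmetic and satisfies \eqref{eq:assumption} for some
$\kappa>0$. The variable $B$ takes finitely many positive values, $R$ is given
by \eqref{eq:perpetuity}, and $\calG(s)\coloneqq\E(R^s-(R-B_1)^s)$.

By the \emph{walk setting} we mean the special case $A=(1-\omega_0)/\omega_0$,
$B=1$ and $\kappa<2$. There we also consider the following Markov chain
$(Z_t)_{t\ge0}$ on the non-negative integers. Given the past and a fresh copy
$A_{t+1}$ of $A$, the variable $Z_{t+1}$ is a sum of $Z_t+1$ independent
geometric variables on $\{0,1,\ldots\}$ with mean $A_{t+1}$. We set
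\begin{equation*}
  \tau\coloneqq\min\{t\ge1\colon Z_t=0\},\qquad
  W_t\coloneqq\sum_{t\le k<\tau}Z_k,\qquad W\coloneqq W_0.
\end{equation*}
An index $z$ in $\P_z$ or $\E_z$ means that $Z_0=z$; without index, $Z_0=0$.
The task is to describe the tails of $R$ and $W$.

\subsection{Definitions and Notations}
\begin{itemize}
\item We fix $\alpha$ with $\max\{\kappa/2,\kappa-1\}<\alpha<\kappa$, and we
  take $\alpha\le1$ if $\kappa<2$. As $\E A^\alpha<1$, subadditivity or
  Minkowski's inequality gives $\E R^\alpha<\infty$. The same holds for every
  positive exponent below $\kappa$.

\item A random variable $\xi\ge0$ has the \emph{tail measure} $\nu$, a Radon
  measure on $(0,\infty)$, if $\P(\xi>x)=O(x^{-\kappa})$ and
  \begin{equation}\label{eq:tail-measure}
    \lim_{n\to\infty}q^{n\kappa}\,\E g(\xi/q^n)=\int g\,\dd\nu
  \end{equation}
  for all continuous $g$ with compact support in $(0,\infty)$. Replacing $n$ by
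  $n+1$ shows that
  \begin{equation}\label{eq:scaling}
    \nu(qI)=q^{-\kappa}\nu(I)\qquad\text{for all Borel sets $I$.}
  \end{equation}

\item The \emph{Fourier coefficients} of a tail measure $\nu$ are
  \begin{equation*}
    \widehat\nu(\ell)\coloneqq\frac1{\log q}\int_{[1,q)}x^{s_\ell}\,\nu(\dd x).
  \end{equation*}
  By \eqref{eq:scaling} they determine $\nu$, and
  $\abs{\widehat\nu(\ell)}\le\widehat\nu(0)$.
\end{itemize}

\subsection{Periodic Fluctuations}
\begin{theorem}\label{theorem:fluctuation}
  The variable $R$ has a tail measure $\nu_R$. In the walk setting, $\tau$ has
  an exponentially decaying tail and $W$ has a tail measure $\nu_W$.
\end{theorem}
See Appendix~\ref{sec:proof-fluctuation} for the proof.

\subsection{Fourier Coefficients}
Once the periodic shape is known, the residues give its Fourier coefficients.

\begin{theorem}\label{theorem:Fourier}
  If $\xi$ has the tail measure $\nu$, then
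  \begin{equation}\label{eq:residue}
    \widehat\nu(\ell)=\lim_{\varepsilon\downarrow0}
    \varepsilon\,\E\xi^{s_\ell-\varepsilon}.
  \end{equation}
  If moreover $\sum_\ell\abs{\widehat\nu(\ell)}<\infty$, then $\nu$ has the
  density $\sum_\ell\widehat\nu(\ell)x^{-s_\ell-1}$, and
  \begin{equation}\label{eq:tail-expansion}
    \P(\xi>x)=\sum_{\ell\in\Z}\frac{\widehat\nu(\ell)}{s_\ell}\,x^{-s_\ell}
    +o(x^{-\kappa})\qquad(x\to\infty).
  \end{equation}
  For the measures of Theorem~\ref{theorem:fluctuation},
  \begin{equation}\label{eq:coefficients}
    \widehat\nu_R(\ell)=\frac{\calG(s_\ell)}{\mu},\qquad
    \widehat\nu_W(\ell)=\E\tau\cdot
    \frac{\Gamma(1+s_\ell)\,\calG(s_\ell)^2}{\mu}.
  \end{equation}
  In particular, these measures are non-zero, because $\calG(\kappa)>0$.
\end{theorem}
The proof is in Appendix~\ref{sec:proof-Fourier}.

\subsection{Non-Vanishing of the Residues}
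The next theorem is independent of the setting above, except that $q>1$ is a
real number. It uses arithmeticity only through the bounded number of states
per scale.

\begin{theorem}\label{theorem:gap}
  Let $(Y_n)_{n\ge0}$ be a Markov chain on a countable set $\calS$, let
  $w\colon\calS\to(0,\infty)$, and let $L\ge1$. Assume the following.
  \begin{enumerate}
  \item For each $k\in\Z$, at least one and at most $L$ states have their
    weight $w$ in $[q^k,q^{k+1})$.
  \item From any initial state, each state is visited at most $L$ times in
    expectation.
  \item From any initial state, $\Sigma\coloneqq\sum_{n\ge0}w(Y_n)$ is almost
    surely finite.
  \end{enumerate}
  Then there are $0<x_0<x_1$ and a continuous function $f\ne0$ on $\R$,
  supported in $[0,x_0]$, such that
  \begin{equation*}
    \E\bigl(f(x-\Sigma)\bigm|Y_0=i\bigr)=0
    \qquad\text{for all $i\in\calS$ and $x_0<x<x_1$.}
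  \end{equation*}
\end{theorem}

\begin{theorem}\label{theorem:non-vanishing}
  The measure $\nu_R$ does not have a real analytic density on $(0,\infty)$.
  Consequently, $\limsup_{\ell\to\infty}\abs{\calG(s_\ell)}^{1/\ell}=1$.
\end{theorem}
These two theorems are proved in Appendices~\ref{sec:proof-gap}
and~\ref{sec:proof-non-vanishing}.

\section{Periodic Fluctuations: Proof of Theorem~\ref{theorem:fluctuation}}
\label{sec:proof-fluctuation}

\subsection{Estimates for the Branching Process}
\begin{lemma}\label{lemma:branching}
  In the walk setting, the following assertions hold.
  \begin{enumerate}
  \item The tail of $\tau$ decays exponentially, and
    $\sup_{z\ge1}\E_z(W/z)^\alpha<\infty$.
  \item The law of $W/z$ under $\P_z$ converges to the law of $R$ as
    $z\to\infty$.
  \item Let $\bfe$ be a standard exponential variable independent of $R$. The
    stationary law of $(Z_t)$ is that of a variable $Z$ with
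    $\bfe R-\bfe-1\le Z\le\bfe R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \step{Drift}
  Set $\vartheta\coloneqq\E A^\alpha<1$. As $\alpha\le1$, Jensen's inequality
  gives $\E_zZ_1^\alpha\le\vartheta(z+1)^\alpha\le\vartheta z^\alpha+1$. The
  numbers $p_z\coloneqq\P_z(Z_1=0)=\E\omega_0^{z+1}$ are positive and decrease.
  Choose an integer $z_0$ with $(1-\vartheta)z_0^\alpha\ge4$. Put
  $h(z)\coloneqq z^\alpha+2/p_{z_0}$ for $z\ge1$ and $h(0)\coloneqq0$. For
  $z\ge1$,
  \begin{equation*}
    \E_zh(Z_1)\le h(z)-(1-\vartheta)z^\alpha+1-\frac{2p_z}{p_{z_0}}
    \le h(z)-\frac{1-\vartheta}2z^\alpha-1,
  \end{equation*}
  as one sees separately for $z\le z_0$ and $z>z_0$. Hence
  $\E_zh(Z_1)\le\theta h(z)$ for some $\theta<1$, and by iteration
  \begin{equation*}
    \E_z\bigl(h(Z_t);\,t<\tau\bigr)\le\theta^th(z)\qquad(z\ge1).
  \end{equation*}
  Since $\E h(Z_1)<\infty$, the tail of $\tau$ decays exponentially.
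  Subadditivity yields
  \begin{equation}\label{eq:W-t}
    \E_z(W_t/z)^\alpha=O(\theta^t)
  \end{equation}
  uniformly in $z\ge1$. This proves (1).

  \step{Large Initial Population}
  Fix $t$. By the law of large numbers, applied conditionally on $A_1$, \ldots,
  $A_t$, the vector $(Z_0,\ldots,Z_t)/z$ converges in law to
  $(1,A_1,\ldots,A_1\dotsm A_t)$. The entries of the limit are positive, so
  $\P_z(\tau\le t)\to0$. Together with \eqref{eq:W-t}, this proves (2).

  \step{Stationary Law}
  A geometric variable with mean $M$ has the generating function
  $y\mapsto1/(1+M(1-y))$. Composing these functions shows that for $Z_0=0$ and
  given $(A_k)$, the variable $Z_t$ is geometric with mean $M_t$, where $M_0=0$
  and $M_{t+1}=A_{t+1}(1+M_t)$. Now $M_t$ converges in law to $R-1$. The chain
  is irreducible, aperiodic and positive recurrent, so its stationary law is
  geometric with random mean $R-1$. It is realised by
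  $Z\coloneqq\floor{\bfe/\log(R/(R-1))}$. The inequalities
  $R-1\le1/\log(R/(R-1))\le R$ give (3).
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:fluctuation}}
\begin{proof}
  \step{Test Functions}
  Call $g\in C^1[0,\infty)$ a test function if $g(0)=0$ and $g'$ has compact
  support in $(0,\infty)$. To show that $\xi$ has a tail measure, it suffices
  that the left side of \eqref{eq:tail-measure} exists and is finite for all
  test functions. Indeed, a test function $g\ge\mathbf{1}_{[1,\infty)}$ gives
  the tail bound. Uniform approximation and the Riesz representation theorem
  then give~$\nu$.

  We also need a truncation estimate. Let $\P(\xi>x)=O(x^{-\kappa})$. Then
  $\E(\xi^{1+\alpha};\,\xi\le x)=O(x^{1+\alpha-\kappa})$, and therefore
  \begin{equation}\label{eq:truncation}
    x^\kappa\,\E\bigl(\min\{1,(\xi/x)^{1+\alpha}\};\ \xi/x\notin[1/M,M]\bigr)
    =O(M^{-\kappa}+M^{\kappa-1-\alpha})
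  \end{equation}
  uniformly in $x>0$. The right side tends to zero as $M\to\infty$.

  \step{The Perpetuity}
  For a test function $g$, set
  \begin{equation*}
    \psi(y)\coloneqq\E\bigl(g(yR)-g(y(R-B_1))\bigr).
  \end{equation*}
  The difference under the expectation is $O(\min\{1,y\})$, and it vanishes
  unless $yR$ exceeds a positive constant. So $\psi$ is continuous, and
  Markov's inequality gives
  \begin{equation}\label{eq:psi-bound}
    \psi(y)=O(\min\{1,y^{1+\alpha}\}).
  \end{equation}
  Let $\Pi_k\coloneqq A_1\dotsm A_k$ and
  $R_k\coloneqq\sum_{j\ge k}\Pi_jB_{j+1}$. The pair $(R_k,R_{k+1})/\Pi_k$ is
  independent of $\Pi_k$ and distributed as $(R,R-B_1)$. As $R_k$ decreases
  from $R$ to $0$ and $g$ has bounded variation, we may telescope and obtain
  \begin{equation}\label{eq:R-telescope}
    q^{n\kappa}\,\E g(R/q^n)=\sum_{j\in\Z}U(n+j)\,q^{-j\kappa}\psi(q^j),
    \qquad U(j)\coloneqq q^{j\kappa}\sum_{k\ge0}\P(\Pi_k=q^j).
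  \end{equation}
  Here $U(j)$ is the expected number of visits to $j$ of the random walk on
  $\Z$ with step distribution $q^{j\kappa}\P(A=q^j)$. Its steps generate $\Z$
  and have the finite positive mean $\mu/\log q$. Thus $U(j)\le U(0)<\infty$,
  and the renewal theorem \cite[Section~XI.9]{Feller} states that
  $U(j)\to(\log q)/\mu$ as $j\to\infty$. By \eqref{eq:psi-bound} and dominated
  convergence, \eqref{eq:R-telescope} has a finite limit. Hence $\nu_R$ exists.

  \step{The Stationary Population}
  We pass to the walk setting. The function $y\mapsto\E g(\bfe y)$ is continuous
  and $O(\min\{1,y^{1+\alpha}\})$. By \eqref{eq:truncation} it may be inserted
  into \eqref{eq:tail-measure} for $\xi=R$. Hence $\bfe R$ has a tail measure.
  By Lemma~\ref{lemma:branching}\,(3), we have for some $c>0$
  \begin{equation*}
    \E\abs{g(Z/x)-g(\bfe R/x)}
    =O\bigl(x^{-1}\E(\bfe+1;\ \bfe R>cx)\bigr)=O(x^{-1-\kappa}).
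  \end{equation*}
  So $Z$ has the same tail measure as $\bfe R$; we call it $\nu_Z$.

  \step{One Cycle}
  We write $g(W/x)=\sum_{1\le t<\tau}\bigl(g(W_t/x)-g(W_{t+1}/x)\bigr)$. The
  expected number of visits to $z$ before $\tau$ equals $\E\tau\cdot\P(Z=z)$.
  Therefore the Markov property gives
  \begin{equation}\label{eq:W-telescope}
    \E g(W/x)=\E\tau\cdot\E\bigl(\psi_Z(Z/x);\ Z\ge1\bigr)
  \end{equation}
  with
  \begin{equation*}
    \psi_z(y)\coloneqq\E_z\bigl(g(yW/z)-g(y(W/z-1))\bigr).
  \end{equation*}
  By Lemma~\ref{lemma:branching}\,(1), the $\psi_z$ satisfy
  \eqref{eq:psi-bound} uniformly in $z$. By Lemma~\ref{lemma:branching}\,(2),
  they converge to $\psi$ as $z\to\infty$. The convergence is uniform on
  $[1/M,M]$, because the functions $g(y\,\cdot\,)$ with $y\le M$ are uniformly
  bounded and uniformly Lipschitz. With \eqref{eq:truncation} for $\xi=Z$, we
  conclude that
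  \begin{equation*}
    q^{n\kappa}\,\E g(W/q^n)\to\E\tau\int\psi\,\dd\nu_Z.\qedhere
  \end{equation*}
\end{proof}

\section{Fourier Coefficients: Proof of Theorem~\ref{theorem:Fourier}}
\label{sec:proof-Fourier}
\begin{proof}
  \step{Residues}
  Choose a continuous $\eta\ge0$ with compact support in $(0,\infty)$ and
  $\sum_{n\in\Z}\eta(x/q^n)=1$ for $x>0$. Set
  $g_\varepsilon(x)\coloneqq x^{s_\ell-\varepsilon}\eta(x)$. Since
  $q^{s_\ell}=q^\kappa$,
  \begin{equation*}
    \E\xi^{s_\ell-\varepsilon}
    =\sum_{n\in\Z}q^{-n\varepsilon}\,q^{n\kappa}\,\E g_\varepsilon(\xi/q^n).
  \end{equation*}
  For small $\varepsilon>0$, the terms with $n<0$ contribute $O(1)$. For
  $n\ge0$, the tail bound gives
  $q^{n\kappa}\E g_\varepsilon(\xi/q^n)=q^{n\kappa}\E g_0(\xi/q^n)+O(\varepsilon)$
  uniformly in $n$. The main term converges to $\int g_0\,\dd\nu$, which equals
  $\widehat\nu(\ell)\log q$ by \eqref{eq:scaling}. As
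  $\varepsilon\sum_{n\ge0}q^{-n\varepsilon}\to1/\log q$, we obtain
  \eqref{eq:residue}.

  \step{Removing the Smoothing}
  If the coefficients are summable, then the measure with the stated density
  satisfies \eqref{eq:scaling} and has the same Fourier coefficients as $\nu$.
  So it equals $\nu$. By \eqref{eq:tail-measure} and the tail bound, the
  monotone functions $x\mapsto q^{n\kappa}\P(\xi>xq^n)$ converge pointwise to
  the continuous function $\nu(x,\infty)$. They therefore converge uniformly on
  $[1,q]$, which is \eqref{eq:tail-expansion}.

  \step{The Perpetuity}
  For $\sigma=\Re s>0$ and $0<b\le r$, we have
  \begin{equation}\label{eq:difference}
    \abs{r^s-(r-b)^s}\le\frac{\abs s}{\sigma}\bigl(r^\sigma-(r-b)^\sigma\bigr)
    =O\bigl(1+r^{\max\{\sigma-1,0\}}\bigr),
  \end{equation}
  uniformly for bounded $b$ and locally uniformly in $s$. Hence $\calG$ is
  analytic for $0<\sigma<\kappa+1$. The variable $R-B_1$ is the product of
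  $A_1$ and an independent copy of $R$, which proves \eqref{eq:functional}.
  Furthermore, $\E A^{s_\ell-\varepsilon}=\E A^{\kappa-\varepsilon}
  =1-\mu\varepsilon+o(\varepsilon)$ by dominated convergence. Now
  \eqref{eq:residue} gives $\widehat\nu_R(\ell)=\calG(s_\ell)/\mu$.

  \step{One Cycle}
  From $\E(\bfe R)^s=\Gamma(1+s)\E R^s$ and \eqref{eq:residue} we get
  $\widehat\nu_Z(\ell)=\Gamma(1+s_\ell)\widehat\nu_R(\ell)$. The identity
  \eqref{eq:W-telescope} also holds for $g(x)=x^s$ with $0<\sigma<\kappa$. For
  real $s$ all terms of the telescoping sum are non-negative, and for complex
  $s$ they are dominated by means of \eqref{eq:difference}. Thus
  \begin{equation*}
    \E W^s=\E\tau\cdot\E\bigl(Z^s\calG_Z(s);\ Z\ge1\bigr),\qquad
    \calG_z(s)\coloneqq\E_z\bigl((W/z)^s-(W/z-1)^s\bigr).
  \end{equation*}
  Since $\kappa-1<\alpha$, Lemma~\ref{lemma:branching} and
  \eqref{eq:difference} provide uniform integrability. It follows that
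  $\calG_z(s_\ell-\varepsilon)$ is bounded, and that it tends to
  $\calG(s_\ell)$ when $z\to\infty$ and $\varepsilon\to0$ simultaneously.
  Moreover, $\varepsilon\,\E Z^{\kappa-\varepsilon}$ is bounded, and any fixed
  finite set of values of $Z$ contributes only $O(\varepsilon)$ to it. Hence
  \eqref{eq:residue} yields
  $\widehat\nu_W(\ell)=\E\tau\cdot\calG(s_\ell)\,\widehat\nu_Z(\ell)$.
\end{proof}

\section{A Common Gap: Proof of Theorem~\ref{theorem:gap}}\label{sec:proof-gap}
We work in the commutative algebra of finite signed measures on $\R$, and
\emph{all products of measures in this section are convolutions}. A continuous
integrable function is identified with the measure having this density. The
unit mass at $x$ is $\delta_x$. We use Titchmarsh's theorem~\cite{Titchmarsh}:
if $f$ and $g$ are non-zero continuous functions with compact support, then
$fg\neq0$ and
\begin{equation}\label{eq:Titchmarsh}
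  \min\supp(fg)=\min\supp f+\min\supp g.
\end{equation}

Write $\P_i$ for the law of the chain started at $i$, and $\pi_i$ for the law
of $\Sigma$ under $\P_i$. Let $\calS_0\coloneqq\{i\colon w(i)<1\}$, and let
$\sigma$ be the first time $n\ge0$ with $Y_n\notin\calS_0$. If $\sigma=\infty$,
we set $Y_\sigma\coloneqq\partial$, and we put $\pi_\partial\coloneqq\delta_0$.
For $i\in\calS$ and $j\in\calS'\coloneqq(\calS\setminus\calS_0)\cup\{\partial\}$,
define
\begin{equation*}
  \gamma_{ij}\coloneqq
  \P_i\Bigl(\sum_{n<\sigma}w(Y_n)\in\cdot\,,\ Y_\sigma=j\Bigr),\qquad
  \gamma_{ij}'\coloneqq\sum_{k\in\calS}\P_i(Y_1=k)\,\gamma_{kj}.
\end{equation*}
The Markov property gives the two representations
\begin{equation}\label{eq:linear-system}
  \pi_i=\sum_{j\in\calS'}\gamma_{ij}\pi_j
  =\delta_{w(i)}\sum_{j\in\calS'}\gamma_{ij}'\pi_j\qquad(i\in\calS).
\end{equation}

\subsection{A Common Denominator for the Small Weights}
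The measures $\gamma_{ij}$ usually have unbounded support. One convolution
removes all their tails at once.

\begin{lemma}\label{lemma:denominator}
  There are an integer $\lambda\ge2$ and a continuous function $D\ne0$ with
  $\min\supp D=0$ such that $D$ and all the functions $D\gamma_{ij}$ and
  $D\gamma'_{ij}$ are supported in $[0,\lambda-1]$.
\end{lemma}

\begin{proof}
  We number the states of $\calS_0$ as $1$, $2$, \ldots{} by non-increasing
  weight. With $\theta\coloneqq q^{-1/L}$, assumption~(1) gives
  $w(k)\le q\theta^k$. So $c\coloneqq\sum_{k\in\calS_0}w(k)$ is finite.

  \step{Finitely Many States}
  Fix $M\ge1$ and $j\in\calS'$. Let $\Sigma_n$ be the sum of $w(Y_t)$ over
  those $t$ with $n\le t<\sigma$ and $Y_t\in\{1,\ldots,M\}$. Set
  $\gamma^M_{ij}\coloneqq\P_i(\Sigma_0\in\cdot\,,\ Y_\sigma=j)$ and
  $v_k\coloneqq\delta_{-w(k)}-\delta_0$. Then
  \begin{equation*}
    \delta_0-\delta_{\Sigma_0}
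    =\sum_{n<\sigma}(\delta_{\Sigma_{n+1}}-\delta_{\Sigma_n})
    =\sum_{\substack{n<\sigma\\ Y_n\in\{1,\ldots,M\}}}v_{Y_n}\delta_{\Sigma_n}.
  \end{equation*}
  The number of terms in the last sum has finite expectation by
  assumption~(2). Let $u_{ik}\in[0,L]$ be the expected number of visits to $k$
  before $\sigma$ under $\P_i$. Taking expectations on the event
  $\{Y_\sigma=j\}$ and using the Markov property, we find
  \begin{equation*}
    \gamma^M_{ij}+\sum_{k=1}^Mu_{ik}v_k\gamma^M_{kj}
    =\P_i(Y_\sigma=j)\,\delta_0\qquad(1\le i\le M).
  \end{equation*}
  The determinant of this linear system is
  \begin{equation}\label{eq:determinant}
    d_M=\sum_{F\subseteq\{1,\ldots,M\}}\det(u_{ik})_{i,k\in F}\prod_{k\in F}v_k.
  \end{equation}
  The entries in column $k$ are supported in $[-w(k),0]$, and the right sides
  are supported in $\{0\}$. By Cramer's rule, both $d_M$ and $d_M\gamma^M_{ij}$
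  are supported in $[-c,0]$. Each $v_k$ has total mass $0$, so $d_M$ has total
  mass~$1$.

  \step{Passage to the Limit}
  Let $\zeta(x)\coloneqq\exp(-\frac1x-\frac1{1-x})$ on $(0,1)$ and
  $\zeta\coloneqq0$ elsewhere. Cauchy's estimate on discs of radius
  $\frac12\min\{x,1-x\}$ gives $\norm{\zeta^{(n)}}_\infty\le C^{n+1}(n!)^2$.
  For $\abs F=n$, the function $\zeta\prod_{k\in F}v_k$ is an $n$-fold
  difference of $\zeta$. It is thus bounded by
  $\norm{\zeta^{(n)}}_\infty\prod_{k\in F}w(k)$. Hadamard's inequality bounds
  the minor in \eqref{eq:determinant} by $L^nn^{n/2}$. Finally,
  \begin{equation*}
    \sum_{\abs F=n}\prod_{k\in F}w(k)
    \le\Bigl(\frac q{1-\theta}\Bigr)^n\theta^{n(n+1)/2},
  \end{equation*}
  because the $t$th smallest element of $F$ is at least $t$. The product of
  these bounds is summable over $n$. Therefore $\zeta d_M$ converges uniformly
  to a continuous function $D$. It is supported in $[-c,1]$ and satisfies
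  $\int D=\int\zeta>0$.

  As $M\to\infty$, the sum $\Sigma_0$ increases to $\sum_{n<\sigma}w(Y_n)$. By
  bounded convergence, $\zeta d_M\gamma^M_{ij}\to D\gamma_{ij}$ pointwise. So
  $D\gamma_{ij}$ is supported in $[-c,1]$ for $i\in\calS_0$. This is also true
  for $i\notin\calS_0$, where $\gamma_{ij}$ is $\delta_0$ or $0$, and hence it
  is true for the mixtures $D\gamma'_{ij}$.

  We now translate $D$ so that $\min\supp D=0$. All functions in question then
  vanish outside $[0,c+1]$, and any integer $\lambda\ge c+2$ will do.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:gap}}
\begin{proof}
  We fix $D$ and $\lambda$ as in Lemma~\ref{lemma:denominator}. Let $N$ be a
  large integer, let $\calS_1\coloneqq\{i\colon1\le w(i)<q^N\}$, and let
  $m\coloneqq\abs{\calS_1}$. Then $N\le m\le LN$.

  \step{Building Blocks}
  For $i\in\calS_1$ and $j\in\calS_1\cup\{\partial\}$, set
  \begin{equation*}
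    G_{ij}\coloneqq\delta_{w(i)-\floor{w(i)}}\,D\,\gamma'_{ij}.
  \end{equation*}
  Together with $D$, these are at most $(m+1)^2$ continuous functions supported
  in $[0,\lambda]$. For $d\ge1$, let $\calV_d$ be the real vector space spanned
  by the products of $d$ of them, with repetitions allowed. Its elements are
  continuous and supported in $[0,d\lambda]$. As $D^d\ne0$,
  \begin{equation}\label{eq:dimension}
    1\le\dim\calV_d\le(d+1)^{(m+1)^2}.
  \end{equation}
  Let $\calV_d^*$ be the sum of the spaces $\delta_k\calV_d$ over all integers
  $k\ge0$. Note that $\calV_d^*\calV_{d'}^*\subseteq\calV_{d+d'}^*$.

  \step{Solving the Linear System}
  For measures on $[0,\infty)$, we write $\equiv$ for equality on $[0,q^N)$.
  This relation is compatible with sums and products. We have $\pi_j\equiv0$
  whenever $w(j)\ge q^N$. Multiplying the second representation in
  \eqref{eq:linear-system} by $D$ therefore gives
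  \begin{equation*}
    D\pi_i-\sum_{j\in\calS_1}\delta_{\floor{w(i)}}G_{ij}\pi_j
    \equiv\delta_{\floor{w(i)}}G_{i\partial}\qquad(i\in\calS_1).
  \end{equation*}
  The coefficients and the right sides of these $m$ equations lie in
  $\calV_1^*$. Let $\Delta\in\calV_m^*$ be the determinant of the system. By
  Cramer's rule, there are $\Delta_j\in\calV_m^*$ with
  \begin{equation}\label{eq:Cramer}
    \Delta\pi_j\equiv\Delta_j\qquad(j\in\calS_1\cup\{\partial\});
  \end{equation}
  here $\Delta_\partial=\Delta$. Because $\floor{w(i)}\ge1$, the function
  $\Delta$ agrees with $D^m$ on $(-\infty,1)$. So $\min\supp\Delta=0$ by
  \eqref{eq:Titchmarsh}.

  \step{Choice of the Degree}
  For large $N$, there is a $d\in\{m,2m,\ldots,m^4\}$ with
  \begin{equation}\label{eq:doubling}
    \dim\calV_{d+m}\le2\dim\calV_d.
  \end{equation}
  Otherwise $\dim\calV_{m^4+m}\ge2^{m^3}$, whereas \eqref{eq:dimension} bounds
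  this dimension by $\exp(O(m^2\log m))$. We fix such a $d$ and set
  \begin{equation*}
    K\coloneqq16md\lambda+1,\qquad a\coloneqq Kd\lambda,\qquad
    J\coloneqq(a,a+2\lambda).
  \end{equation*}
  Since $\lambda$ does not depend on $N$, we have $a+2\lambda=O(N^9)$. We take
  $N$ so large that $a+2\lambda<q^N$.

  \step{Counting Dimensions}
  Consider the functions
  \begin{equation*}
    Q=\sum_{0\le k<K}\delta_{kd\lambda}Q_k\qquad\text{with }Q_k\in\calV_d.
  \end{equation*}
  They are supported in $[0,a]$. The summands are continuous and live on
  intervals with disjoint interiors. Hence these $Q$ form a space of dimension
  $K\dim\calV_d$.

  Each $Q\Delta_j$ lies in $\calV^*_{d+m}$. The elements of
  $\delta_k\calV_{d+m}$ are supported in $[k,k+2d\lambda]$, so they vanish on
  $J$ unless $a-2d\lambda<k<a+2\lambda$. This leaves fewer than $4d\lambda$
  values of $k$. By \eqref{eq:doubling}, the restrictions to $J$ of the
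  elements of $\calV^*_{d+m}$ form a space of dimension at most
  $8d\lambda\dim\calV_d$. There are $m+1\le2m$ indices $j$, so the linear map
  \begin{equation*}
    Q\mapsto\bigl((Q\Delta_j)|_J\bigr)_{j\in\calS_1\cup\{\partial\}}
  \end{equation*}
  has rank at most $16md\lambda\dim\calV_d<K\dim\calV_d$. We choose $Q\ne0$ in
  its kernel. Then
  \begin{equation}\label{eq:gap-large}
    Q\Delta\pi_j=0\quad\text{on $J$}\qquad\text{for all $j\in\calS'$.}
  \end{equation}
  For $j\in\calS_1\cup\{\partial\}$ this follows from \eqref{eq:Cramer}, and
  for the other $j$ from $\pi_j\equiv0$.

  \step{Arbitrary Initial States}
  Set $f_0\coloneqq DQ\Delta$, $x_0\coloneqq a+\lambda$ and
  $x_1\coloneqq a+2\lambda$. The first representation in
  \eqref{eq:linear-system} gives
  \begin{equation*}
    f_0\pi_i=\sum_{j\in\calS'}(D\gamma_{ij})(Q\Delta\pi_j)\qquad(i\in\calS).
  \end{equation*}
  The factors $D\gamma_{ij}$ are supported in $[0,\lambda]$. By
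  \eqref{eq:gap-large}, the continuous function $f_0\pi_i$ thus vanishes on
  $(x_0,x_1)$. So does $f_0=D(Q\Delta\pi_\partial)$, for the same reason.

  Let $f$ be equal to $f_0$ on $(-\infty,x_0]$ and zero elsewhere. Then $f$ is
  continuous. It is non-zero, because $\min\supp f_0=\min\supp Q<x_0$ by
  \eqref{eq:Titchmarsh}. The difference $f_0-f$ is supported in
  $[x_1,\infty)$, so $f\pi_i=f_0\pi_i=0$ on $(x_0,x_1)$ for every
  $i\in\calS$.
\end{proof}

\section{Non-Vanishing: Proof of Theorem~\ref{theorem:non-vanishing}}
\label{sec:proof-non-vanishing}
\begin{proof}
  \step{The Gap Survives in the Tail Measure}
  Let $\calB$ be the set of values which $B$ takes with positive probability.
  For $k\in\Z$, the sequence $Y_n=(k+\log_q\Pi_n,B_{n+1})$ is a Markov chain on
  $\calS=\Z\times\calB$ whose transition probabilities do not depend on $k$.
  With the weight $w(j,b)=bq^j$ we get $\Sigma=q^kR$.

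  Each interval $[q^j,q^{j+1})$ contains the weights of exactly $\abs\calB$
  states. The expected number of visits to $(j,b)$ is largest when the chain
  starts there, and then it is at most $U(0)/\P(B=b)$, with $U$ as in
  \eqref{eq:R-telescope}. Also, $R$ is almost surely finite. Hence
  Theorem~\ref{theorem:gap} applies. After averaging over $B_1$, it gives
  \begin{equation*}
    \E f(x-R/q^n)=0\qquad\text{for all $n\in\Z$ and $x_0<x<x_1$.}
  \end{equation*}
  For such $x$, the function $y\mapsto f(x-y)$ is continuous with compact
  support in $(0,\infty)$. We multiply by $q^{n\kappa}$ and let $n\to\infty$ to
  obtain
  \begin{equation}\label{eq:gap-nu}
    \int f(x-y)\,\nu_R(\dd y)=0\qquad(x_0<x<x_1).
  \end{equation}

  \step{Analytic Continuation}
  Suppose that $\nu_R$ has a real analytic density $p$ on $(0,\infty)$. The
  left side of \eqref{eq:gap-nu} equals $\int_0^{x_0}f(y)p(x-y)\,\dd y$, which
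  is real analytic for $x>x_0$. It therefore vanishes for all $x>x_0$.

  By \eqref{eq:scaling}, each function $x^{\kappa+1+k}p^{(k)}(x)$ is invariant
  under $x\mapsto qx$, and in particular bounded. As $f\ne0$, the Weierstrass
  approximation theorem shows that there is a smallest $k\ge0$ with
  $M_k\coloneqq\int y^kf(y)\,\dd y\ne0$. Taylor's formula gives
  \begin{equation*}
    0=\int_0^{x_0}f(y)p(x-y)\,\dd y
    =\frac{(-1)^kM_k}{k!}\,p^{(k)}(x)+O(x^{-\kappa-2-k})
    \qquad(x\to\infty).
  \end{equation*}
  So the invariant function $x^{\kappa+1+k}p^{(k)}(x)$ tends to zero, and hence
  it is zero. Thus $p$ is a polynomial, and $p(x)=O(x^{-\kappa-1})$ forces
  $p=0$. This contradicts $\nu_R\ne0$.

  \step{Residues}
  The numbers $\widehat\nu_R(\ell)=\calG(s_\ell)/\mu$ are bounded, and
  $\widehat\nu_R(-\ell)$ is the complex conjugate of $\widehat\nu_R(\ell)$. If
  the upper limit in the theorem were less than $1$, they would decay
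  exponentially in $\abs\ell$. The density in Theorem~\ref{theorem:Fourier}
  would then be real analytic, which we have just excluded.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{sec:proof-main}
\begin{proof}
  \step{The Fluctuation}
  We have $\abs{\calG(s_\ell)}\le\calG(\kappa)$ by \eqref{eq:coefficients}. By
  Stirling's formula, $\varphi_\ell$ and $\widehat\nu_W(\ell)$ therefore decay
  exponentially. So $\Phi$ is real analytic, and Theorem~\ref{theorem:Fourier}
  gives
  \begin{equation}\label{eq:W-tail}
    \nu_W(x,\infty)=\E\tau\cdot x^{-\kappa}\Phi(\log_qx),\qquad
    \P(W>x)=\nu_W(x,\infty)+o(x^{-\kappa}).
  \end{equation}
  As $\nu_W$ is non-zero and satisfies \eqref{eq:scaling}, the function $\Phi$
  is positive. Each $\Lambda_u$ is a multiple of a dilation of $\nu_W$. It is a
  L\'evy measure because $\kappa<2$.

  \step{Reduction to Independent Summands}
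  Let $H_x^n$ be the number of steps from $x$ to $x-1$ before time $T_n$, so
  that $T_n=n+2\sum_{x\le n}H_x^n$. For $0\le x<n$, the walk makes
  $H_{x+1}^n+1$ steps from $x$ to $x+1$ before $T_n$. Each of them is preceded
  by a geometric number of steps from $x$ to $x-1$, with mean
  $(1-\omega_x)/\omega_x$. Hence $(H_n^n,\ldots,H_1^n)$ is distributed as
  $(Z_0,\ldots,Z_{n-1})$, as observed in~\cite{KKS}. The sum
  $\sum_{x\le0}H_x^n$ is at most the total time spent in $(-\infty,0]$, which
  is almost surely finite. We may therefore replace $T_n$ by
  $n+2\sum_{t<n}Z_t$.

  The returns of $(Z_t)$ to zero cut it into independent cycles. Their sums
  $W^{(1)}$, $W^{(2)}$, \ldots{} are copies of $W$. Set
  $k_n\coloneqq\floor{n/\E\tau}$. Since $\tau$ has finite variance, the number
  of cycles completed by time $n$ differs from $k_n$ by at most $C\sqrt n$,
  with probability arbitrarily close to $1$ if $C$ is large. On this event,
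  \begin{equation*}
    \abs[\Big]{\sum_{t<n}Z_t-\sum_{k\le k_n}W^{(k)}}
    \le\sum_{\abs{k-k_n}\le C\sqrt n+1}W^{(k)}.
  \end{equation*}
  As $\alpha\le1$ and $\E W^\alpha<\infty$, the $\alpha$th moment of the right
  side is $O(\sqrt n)$. This is $o(n^{\alpha/\kappa})$ because
  $\alpha>\kappa/2$. So the difference, divided by $n^{1/\kappa}$, tends to
  zero in probability.

  \step{Limits along Subsequences}
  Let $\frac1\kappa\log_qn\to u$ modulo $1$. By \eqref{eq:W-tail}, for all
  $x>0$ and $\varepsilon>0$,
  \begin{equation*}
    k_n\P(W>xn^{1/\kappa})\to\Lambda_u(x,\infty),\qquad
    k_nn^{-2/\kappa}\,\E(W^2;\ W\le\varepsilon n^{1/\kappa})
    =O(\varepsilon^{2-\kappa}).
  \end{equation*}
  These are the classical conditions \cite[\S\,25]{Gnedenko} under which the
  sums $n^{-1/\kappa}\sum_{k\le k_n}W^{(k)}$, centred by their means truncated
  at $1$, converge to the infinitely divisible law with L\'evy measure
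  $\Lambda_u$ and without Gaussian part. This proves the convergence to
  $\calL_u$ with
  \begin{equation*}
    b_n\coloneqq n+2k_n\,\E(W;\ W\le n^{1/\kappa}).
  \end{equation*}
  For $\kappa>1$ we have $\E W/\E\tau=\E Z=\E A/(1-\E A)$. The tail bound for
  $W$ thus gives the estimates used in Section~\ref{sec:position}:
  \begin{equation}\label{eq:centring-size}
    b_n=O(n^{1/\kappa})\quad\text{if $\kappa<1$},\qquad
    b_n=n/v+O(n^{1/\kappa})\quad\text{if $\kappa>1$}.
  \end{equation}

  \step{Absence of a Limit Law}
  The Gamma function has no zeros, so infinitely many $\varphi_\ell$ are
  non-zero by Theorem~\ref{theorem:non-vanishing}.

  Suppose that $(T_n-b_n')/a_n$ converges to a non-degenerate law. Every $u$ is
  a limit point of $\frac1\kappa\log_qn$ modulo $1$, and every $\calL_u$ is
  non-degenerate. By the convergence of types theorem
  \cite[Section~VIII.2]{Feller}, $\calL_u$ is the image of $\calL_0$ under an
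  affine map with some slope $c>0$. Comparing the L\'evy measures gives
  $\Lambda_u(x,\infty)=\Lambda_0(x/c,\infty)$, that is,
  \begin{equation*}
    \Phi(u+y)=c^\kappa\,\Phi(y-\log_qc)\qquad\text{for all $y\in\R$.}
  \end{equation*}
  Integration over one period shows that $c=1$, since $\varphi_0>0$. Hence
  $\Phi(u)=\Phi(0)$ for every $u$, and so $\varphi_\ell=0$ for all $\ell\ne0$.
  This contradiction completes the proof.
\end{proof}

\end{document}
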